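\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\def\p{{\mathfrak{p}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Poin}{Poin}

\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}

\title{Characteristic polynomials, multidegrees and a short proof of
Abe's inequalities for tame arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
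Abe proved that, when an arrangement and its Ziegler restriction are tame,
the unsigned coefficients of the reduced characteristic polynomial
dominate those of the restriction, and that the latter polynomial has
alternating signs. We give a short proof over an arbitrary field which
treats all the coefficients at once. The two polynomials are the
multidegrees of two bigraded modules, one of which is a quotient of the
other. The same argument shows that the polynomials agree exactly when the
Ziegler restriction map is surjective, and so recovers Abe's freeness
criterion.
\end{abstract}

\section{Introduction}

Let $\K$ be any field, $\A$ a central arrangement in $\K^\ell$, and
$(\A'',m)$ its Ziegler restriction onto a hyperplane $H_0 \in \A$. The
definitions are collected in section two. Put $n:=\ell-1$, and expand the
reduced characteristic polynomial of $\A$ and the characteristic
polynomial of $(\A'',m)$ as
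$$
\chi_0(\A,t)=\sum_{j=0}^{n} (-1)^j b_j t^{n-j},\qquad
\chi(\A'',m,t)=\sum_{j=0}^{n} (-1)^j \sigma_j t^{n-j}.
$$
The comparison of these polynomials goes back to Yoshinaga's freeness
criterion for $\ell=3$ in \cite{Y}. Abe and Yoshinaga \cite{AY} showed
that $b_2 \ge \sigma_2$ in every dimension. For the remaining
coefficients Abe obtained the following theorem, and our purpose is to
give a simpler proof of it.

\begin{theorem}[\cite{A}, Theorem 1.1]
Suppose that $\A$ and $(\A'',m)$ are tame. Then
$b_j \ge \sigma_j \ge 0$ for all $0 \le j \le \ell-1$.
\label{main}
\end{theorem}

Our proof also describes the case of equality in terms of the Ziegler
restriction map $\pi:D_{H_0}(\A) \rightarrow D(\A'',m)$.

\begin{cor}
Suppose that $\A$ and $(\A'',m)$ are tame. Then
$$
(-1)^n\chi_0(\A,-1) \ge (-1)^n\chi(\A'',m,-1) \ge 0,
$$
and the first inequality is an equality if and only if $\pi$ is
surjective. In particular, $\A$ is free if and only if this equality holds
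and $(\A'',m)$ is free.
\label{equality}
\end{cor}

The inequalities and the freeness criterion here are Corollary 1.2 of
\cite{A}. The statement on $\pi$ is contained in \cite{Y} when $\ell=3$;
see \cite{A2} for related surjectivity criteria in terms of $b_2$.

The only proof of Theorem \ref{main} known to us is the original one, to
which the recent article \cite{A3} also refers. It first reduces the
problem to the constant terms by induction on $\ell$. That step needs the
local-to-global formula of \cite{ATW}, a map of intersection posets from
\cite{AY}, and the tameness of localizations and essentializations. The
constant terms are then compared by means of $\eta$-complexes. That step
needs generic $1$-forms $\eta$ of each degree, finiteness and
polynomiality results for several complexes, and a vanishing theorem from
\cite{OT}.

We replace both steps by one computation with the form
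$\eta=\sum_{i=1}^n y_i dx_i$, whose coefficients are new variables. In
$R=\K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, let $I$ be the ideal generated by
$\sum_i \theta(x_i)y_i$ for all $\theta \in D(\A'',m)$, and let
$J \subset I$ be the ideal obtained by using only those $\theta$ in the
image of $\pi$. The computation says that the $\sigma_j$ are the
multidegrees of $R/I$, and the $b_j$ are those of $R/J$. Multidegrees are
additive and nonnegative, so the theorem follows from $J \subset I$. There
is no induction on $\ell$, no generic choice, and no arrangement other
than $\A$ and $(\A'',m)$. Apart from textbook commutative algebra, the
only result quoted in the proof of Theorem \ref{main} is the
Solomon--Terao formula, on which \cite{A} relies as well.

The ingredients have the following origins. The modules $M^p$ and Lemma
\ref{restriction} are taken from Schulze \cite{Sc} and Abe \cite{A}; we
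include a full proof. Annihilating cohomology by contractions is the
method of Solomon and Terao \cite{ST}, used for multiarrangements in
\cite{ATW} and \cite{A}. Our complex is a variant of the Liouville complex
of Walther \cite{W}, who used the same form $\eta$ on other modules of
logarithmic forms and proved acyclicity for a class of tame divisors. An
earlier complex of this kind is in \cite{CDFV}, and Denham, Garrousian and
Schulze \cite{DGS} related its bigraded Hilbert series to the
Solomon--Terao formula for tame simple arrangements. The exactness in
Proposition \ref{acyclic} is an instance of the acyclicity lemma of
\cite{PS}, and Lemma \ref{series} is the standard positivity of
multidegrees (see \cite{MS}, Chapter 8); both are proved directly below.
What we add is the application of this method to $M^*$ and to the Ziegler
restriction simultaneously, which reduces Theorem \ref{main} to a
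surjection of modules.

Section two fixes the notation. In section three we construct the two
complexes and compute their cohomology. Theorem \ref{main} and Corollary
\ref{equality} are deduced in section four.

\section{Preliminaries}

Our terminology follows \cite{OT0} and \cite{A}. Let $V=\K^\ell$, let $S$
be its coordinate ring, and let $\Omega^p_V$ be the module of polynomial
$p$-forms. Forms are graded by the degree of their coefficients. For a
finite sequence $F^*=(F^p)$ of finitely generated graded modules, put
$$
\Poin(F^p,x):=\sum_{k} (\dim_\K F^p_k)\, x^k,\qquad
\Psi(F^*):=\sum_p \Poin(F^p,x)(t(1-x)-1)^p.
$$
These are rational functions, and $\lim_{x \to 1}$ means the value along
$x=1$ of a rational function with no pole there.

A \textbf{central arrangement} $\A$ is a finite set of linear hyperplanes
$H=\ker \alpha_H$ in $V$. Its \textbf{characteristic polynomial} is
$\chi(\A,t)=\sum_{X \in L(\A)} \mu(X)t^{\dim X}$, where $L(\A)$ is the
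intersection lattice and $\mu$ its M\"obius function. If
$\A \neq \emptyset$, then $\chi_0(\A,t):=\chi(\A,t)/(t-1)$ is the
\textbf{reduced characteristic polynomial}.

A \textbf{multiarrangement} is a pair $(\A,m)$ with
$m:\A \rightarrow \Z_{\ge 0}$. We omit $m$ from the notation when
$m \equiv 1$. Put $Q:=\prod_{H \in \A}\alpha_H^{m(H)}$ and
\begin{align*}
D(\A,m)&:=\{\theta \in \Der S \ :\
\alpha_H^{m(H)} \mid \theta(\alpha_H)\ (\forall H \in \A)\},\\
E^p(\A,m)&:=\{\omega \in \Omega^p_V \ :\
\alpha_H^{m(H)} \mid d\alpha_H \wedge \omega\ (\forall H \in \A)\}.
\end{align*}
The module of \textbf{logarithmic $p$-forms} is
$\Omega^p(\A,m):=Q^{-1}E^p(\A,m)$. The multiarrangement is \textbf{free}
if $D(\A,m)$ is a free module, and \textbf{tame} if
$\pd_S \Omega^p(\A,m) \le p$ for all $p$. Its \textbf{characteristic
polynomial}, introduced in \cite{ATW} and written here as in \cite{A}, is
$$
\chi(\A,m,t):=\lim_{x \to 1}\Psi(\Omega^*(\A,m))
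=\lim_{x \to 1}\Psi(E^*(\A,m)).
$$
The two limits agree because multiplication by $Q$ only shifts degrees. It
does not change projective dimensions either, so we work with the
numerators $E^p$ from now on.

\begin{theorem}[Solomon--Terao formula, \cite{ST}; \cite{OT0}, Theorem 4.136]
Every central arrangement $\A$ satisfies
$\chi(\A,t)=\lim_{x \to 1}\Psi(\Omega^*(\A))$.
\label{ST}
\end{theorem}

Write $\langle \theta,\omega \rangle$ for the \textbf{contraction} of a
form $\omega$ with a derivation $\theta$. For every $1$-form $\lambda$,
\begin{equation}
\lambda \wedge \langle \theta,\omega \rangle
+\langle \theta,\lambda \wedge \omega \rangle
=\langle \theta,\lambda \rangle\, \omega.
\label{leibniz}
\end{equation}

Now fix $H_0 \in \A$ and coordinates $x_1,\ldots,x_n,z$ with
$\alpha_{H_0}=z$. We regard $S':=\K[x_1,\ldots,x_n]$ both as a subring of
$S$ and as the coordinate ring $S/zS$ of $H_0$. The \textbf{Ziegler
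restriction} $(\A'',m)$ consists of the hyperplanes $Z=H \cap H_0$ of
$H_0$ with $H \in \A \setminus \{H_0\}$, and $m(Z)$ counts the $H$ which
give $Z$. Choose defining forms $\alpha_Z \in S'$, and rescale the
$\alpha_H$ so that $\alpha_H \in \alpha_Z+\K z$ when $H \cap H_0=Z$. Put
$$
P_Z:=\prod_{H \in \A,\ H \cap H_0=Z}\alpha_H,\qquad
\mbox{so that}\qquad P_Z|_{z=0}=\alpha_Z^{m(Z)}.
$$
The module $D_{H_0}(\A):=\{\theta \in D(\A) : \theta(z)=0\}$ consists of
the $\theta \in \bigoplus_{i=1}^n S\partial_{x_i}$ such that
$P_Z \mid \theta(\alpha_Z)$ for all $Z \in \A''$. Hence setting $z=0$
defines the \textbf{Ziegler restriction map}
$\pi:D_{H_0}(\A) \rightarrow D(\A'',m)$, whose kernel is $zD_{H_0}(\A)$.
Also $D(\A)=S\theta_E \oplus D_{H_0}(\A)$, where
$\theta_E=z\partial_z+\sum_i x_i\partial_{x_i}$ is the Euler derivation.

Finally, we list three standard facts (see \cite{E} and \cite{MS}). All
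modules in the list are finitely generated over a polynomial ring.

\begin{itemize}
\item[(F1)]
If $z$ is a nonzerodivisor on a graded $S$-module $N$, then
$\pd_{S'}N/zN=\pd_S N$. (Reduce a minimal free resolution modulo $z$.)
\item[(F2)]
Every associated prime $\p$ of a module $W$ has $\height \p \le \pd W$.
(Apply the Auslander--Buchsbaum formula to $W_\p$, which has depth zero.)
\item[(F3)]
A bigraded module over a bigraded polynomial ring $R$ has a finite
filtration whose quotients are degree shifts of modules $R/\p$, with $\p$
a bihomogeneous prime.
\end{itemize}

\section{Two complexes and their multidegrees}

Let $S\Omega^p_{H_0} \subset \Omega^p_V$ be the module of $p$-forms which
do not involve $dz$. Define
\begin{align*}
N^p&:=\{\omega \in S\Omega^p_{H_0}\ :\
P_Z \mid d\alpha_Z \wedge \omega\ (\forall Z \in \A'')\},\\
M^p&:=\{\omega|_{z=0}\ :\ \omega \in N^p\} \subset \Omega^p_{H_0}.
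\end{align*}
Since $P_Z|_{z=0}=\alpha_Z^{m(Z)}$, and since the divisibility conditions
are vacuous for $p=n$, we have
\begin{equation}
M^p \subset E^p(\A'',m),\qquad M^n=E^n(\A'',m)=\Omega^n_{H_0}.
\label{inclusion}
\end{equation}

\begin{lemma}[cf.\ \cite{Sc}, \cite{A}]
We have $\pd_{S'}M^p \le \pd_S \Omega^p(\A)$ and
$\chi_0(\A,t)=\lim_{x \to 1}\Psi(M^*)$.
\label{restriction}
\end{lemma}

\noindent
\textbf{Proof}.
A form killed by $dz\wedge$ is uniquely $dz \wedge \omega$ with $\omega$
not involving $dz$. The $\alpha_H$ are pairwise coprime, and
$d\alpha_H \wedge dz=d\alpha_Z \wedge dz$ when $H \cap H_0=Z$. Therefore
$$
dz \wedge N^{p}=\{\tau \in E^{p+1}(\A)\ :\ dz \wedge \tau=0\}.
$$
For $\omega \in E^p(\A)$ put $\delta\omega:=z^{-1}dz \wedge \omega$. This
is a polynomial form by the condition at $H_0$. It is killed by
$dz\wedge$, and it satisfies the condition at each $H \neq H_0$ because
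$z$ is coprime to $\alpha_H$. So we have a left exact sequence
$$
0 \rightarrow dz \wedge N^{p-1} \rightarrow E^p(\A)
\stackrel{\delta}{\rightarrow} dz \wedge N^p.
$$
By (\ref{leibniz}) with $\lambda=d\alpha_H$, contraction with $\theta_E$
preserves $E^*(\A)$. By (\ref{leibniz}) with $\lambda=dz$, we have
$\delta\langle \theta_E,\tau \rangle=\tau$ for $\tau \in dz \wedge N^p$.
Thus $\delta$ is a split surjection, of degree $-1$. Consequently
$$
\pd_S N^p \le \pd_S E^p(\A),\qquad
\Poin(E^p(\A),x)=\Poin(N^{p-1},x)+x\Poin(N^p,x),
$$
where $N^{-1}=N^{\ell}=0$.

As $z$ is coprime to every $P_Z$, the kernel of $N^p \rightarrow M^p$ is
$zN^p$. So (F1) gives the first assertion. Also
$\Poin(M^p,x)=(1-x)\Poin(N^p,x)$, whence
$$
\Psi(E^*(\A))=(t(1-x)-1+x)\Psi(N^*)=(t-1)\Psi(M^*).
$$
The second assertion now follows from Theorem \ref{ST}. \owari
\medskip

In the rest of this section, $F^*$ stands for either $M^*$ or
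$E^*(\A'',m)$. For a vector $u=(u_1,\ldots,u_n) \in H_0$, put
$$
\partial_u:=\sum_{i=1}^n u_i\partial_{x_i},\qquad
q_u:=\prod_{Z \in \A'',\ u \notin Z}\alpha_Z^{m(Z)}.
$$

\begin{lemma}
$F^*$ is stable under $dx_i\wedge$ for $1 \le i \le n$, and under
contraction with $q_u\partial_u$ for $u \in H_0$.
\label{stable}
\end{lemma}

\noindent
\textbf{Proof}.
Both $E^*(\A'',m)$ and $N^*$ are defined by conditions
$f_Z \mid d\alpha_Z \wedge \omega$, with $f_Z=\alpha_Z^{m(Z)}$ and
$f_Z=P_Z$ respectively. These conditions are preserved by $dx_i\wedge$.
The derivation $\theta=(\prod_{Z \not\ni u}f_Z)\partial_u$ satisfies
$f_Z \mid \theta(\alpha_Z)$ for all $Z$, because $\partial_u(\alpha_Z)=0$
when $u \in Z$. By (\ref{leibniz}) with $\lambda=d\alpha_Z$, contraction
with $\theta$ preserves the conditions too. To pass from $N^*$ to $M^*$,
set $z=0$. \owari
\medskip

Let $R:=S'[y_1,\ldots,y_n]$, bigraded by $\deg x_i=(1,0)$ and
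$\deg y_i=(0,1)$. For a finitely generated bigraded $R$-module $W$, write
$\Poin(W,x,y):=\sum_{a,b}(\dim_\K W_{a,b})\,x^ay^b$. Put
$$
F^p[y]:=F^p \otimes_{S'} R,\qquad \eta:=\sum_{i=1}^n y_i\,dx_i.
$$
By Lemma \ref{stable}, $(F^*[y],\eta\wedge)$ is a complex of $R$-modules,
and its differential has degree $(0,1)$. Let
$$
W^p=W^p(F^*):=F^p[y]/(\eta \wedge F^{p-1}[y]).
$$
The $p$-th cohomology $H^p$ of the complex is the kernel of the induced
map $W^p \rightarrow F^{p+1}[y]$. In particular $H^n=W^n$.

\begin{prop}
Assume that $\pd_{S'}F^p \le p$ for all $p$. Then $\dim W^n \le n$,
$\pd_R W^n \le n$, and
\begin{equation}
\Poin(W^n,x,y)=\frac{1}{(1-y)^n}\sum_{p=0}^n \Poin(F^p,x)(-y)^{n-p}.
\label{euler}
\end{equation}
\label{acyclic}
\end{prop}

\noindent
\textbf{Proof}.
First we show that every prime $\p$ in the support of some $H^p$ has
height at least $n$. For $u \in H_0$ put $y_u:=\sum_i u_iy_i$, so that
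$\langle q_u\partial_u,\eta \rangle=q_uy_u$. By Lemma \ref{stable} and
(\ref{leibniz}) with $\lambda=\eta$, the element $q_uy_u$ annihilates
$H^p$. Hence it lies in $\p$. Let $X \subset H_0$ be the common zero set
of those $\alpha_Z$ which lie in $\p$. If $u \in X$, then no factor
$\alpha_Z$ of $q_u$ lies in $\p$, and so $y_u \in \p$. Thus $\p$ contains
$n-\dim X$ independent linear forms in the $x_i$ and $\dim X$ independent
linear forms in the $y_i$. This proves that $\height \p \ge n$. Since
$\dim R=2n$, it follows that $\dim W^n \le n$.

Next we show that $\pd_R W^p \le p$ for $p=0,\ldots,n$. Note that
$\pd_R F^p[y] \le p$, since $R$ is free over $S'$. This settles
$W^0=F^0[y]$. Suppose that $\pd_R W^p \le p<n$. An associated prime of
$H^p \subset W^p$ would have height at most $p$ by (F2), and at least $n$
by the previous paragraph. So $H^p=0$, that is,
$$
0 \rightarrow W^p \stackrel{\eta\wedge}{\longrightarrow} F^{p+1}[y]
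\rightarrow W^{p+1} \rightarrow 0
$$
is exact. Hence $\pd_R W^{p+1} \le p+1$. The same sequences give
$$
\Poin(W^{p+1},x,y)=(1-y)^{-n}\Poin(F^{p+1},x)-y\Poin(W^p,x,y),
$$
and (\ref{euler}) follows. \owari
\medskip

All the inequalities will come from the next lemma.

\begin{lemma}
Let $W \neq 0$ be a finitely generated bigraded $R$-module. Then
$\Poin(W,x,y)$ is a finite sum, with repetitions allowed, of terms
\begin{equation}
\frac{x^ay^b}{(1-x)^i(1-y)^j}\qquad (a,b \in \Z,\ i,j \ge 0),
\label{term}
\end{equation}
in which the largest value of $i+j$ is $\dim W$.
\label{series}
\end{lemma}

\noindent
\textbf{Proof}.
Use induction on $\dim W$. By (F3) we may assume that $W=R/\p$. If $\p$
contains all $2n$ variables, then $W=\K$ and the series is $1$. Otherwise
some variable $w$ is a nonzerodivisor on $W$. Then
$\dim W/wW=\dim W-1$, and $\Poin(W,x,y)$ equals $\Poin(W/wW,x,y)$ divided
by $1-x$ or by $1-y$. \owari
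\medskip

Suppose that $\dim W \le n$. For $0 \le j \le n$, the \textbf{multidegree}
$e_j(W) \ge 0$ is the number of terms (\ref{term}) with denominator
$(1-x)^{n-j}(1-y)^j$. It is zero when $W=0$. To extract these numbers, we
substitute
\begin{equation}
y=\frac{1}{1-t(1-x)},\qquad \mbox{so that}\qquad
-\frac{1}{y}=t(1-x)-1,\quad 1-y=-yt(1-x).
\label{subst}
\end{equation}
Multiplied by $t^n(1-x)^n$, the term (\ref{term}) becomes
$(-1)^jt^{n-j}x^ay^{b-j}(1-x)^{n-i-j}$. Since $y \to 1$ as $x \to 1$, we
obtain
\begin{equation}
\lim_{x \to 1}\ t^n(1-x)^n\Poin(W,x,y)
=\sum_{j=0}^n (-1)^je_j(W)\,t^{n-j}.
\label{multidegree}
\end{equation}
This formula shows that $e_j(W)$ does not depend on the decomposition in
Lemma \ref{series}. It also shows that $e_j$ is additive on short exact
sequences of bigraded modules of dimension at most $n$.

\section{Proofs of Theorem \ref{main} and Corollary \ref{equality}}

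From here on $\A$ and $(\A'',m)$ are tame. We abbreviate $W_M:=W^n(M^*)$
and $W_E:=W^n(E^*(\A'',m))$.
\medskip

\noindent
\textbf{Proof of Theorem \ref{main}}.
Proposition \ref{acyclic} applies to $F^*=E^*(\A'',m)$ because $(\A'',m)$
is tame. It applies to $F^*=M^*$ by Lemma \ref{restriction}, because $\A$
is tame. Under the substitution (\ref{subst}), the equation (\ref{euler})
reads
$$
t^n(1-x)^n\Poin(W^n(F^*),x,y)=\Psi(F^*).
$$
As $x \to 1$, the right-hand side tends to $\chi(\A'',m,t)$ in the first
case by definition, and to $\chi_0(\A,t)$ in the second by Lemma
\ref{restriction}. Comparing with (\ref{multidegree}), we find that
$$
\sigma_j=e_j(W_E),\qquad b_j=e_j(W_M).
$$
By (\ref{inclusion}) there is a degree-preserving surjection
$W_M \rightarrow W_E$. Let $K$ be its kernel. Then
$$
b_j=\sigma_j+e_j(K) \ge \sigma_j \ge 0
$$
for all $j$, as claimed. \owari
\medskip

\noindent
\textbf{Proof of Corollary \ref{equality}}.
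The displayed inequalities say that
$\sum_j b_j \ge \sum_j \sigma_j \ge 0$, so they follow from Theorem
\ref{main}. The first is an equality exactly when all $e_j(K)$ vanish, and
this happens only if $K=0$. Indeed, if $K \neq 0$, then an associated
prime of $K \subset W_M$ has height at most $\pd_R W_M \le n$ by (F2). So
$\dim K=n$, and some $e_j(K)$ is positive by Lemma \ref{series}.

To identify $K$, put $\nu:=dx_1 \wedge \cdots \wedge dx_n$. For a
derivation $\theta$ not involving $\partial_z$, (\ref{leibniz}) gives
$$
d\alpha_Z \wedge \langle \theta,\nu \rangle=\theta(\alpha_Z)\nu,\qquad
\eta \wedge \langle \theta,\nu \rangle
=\Big(\sum_{i=1}^n \theta(x_i)y_i\Big)\nu.
$$
By the first equation, $\theta \mapsto \langle \theta,\nu \rangle$
identifies $D(\A'',m)$ with $E^{n-1}(\A'',m)$, and $D_{H_0}(\A)$ with
$N^{n-1}$. Hence it identifies the image of $\pi$ with $M^{n-1}$. By the
second equation, $W_E=R/I$ and $W_M=R/J$ for the ideals $J \subset I$ of
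section one. Thus $K=I/J$ is generated by its part of $y$-degree one, and
that part is $\coker \pi$. So $K=0$ if and only if $\pi$ is surjective.

If $\pi$ is surjective and $(\A'',m)$ is free, then
$D_{H_0}(\A)/zD_{H_0}(\A)$ is free over $S'$, and $\A$ is free by (F1).
The converse is Ziegler's theorem (\cite{Z}, Theorem 11): if $\A$ is free,
then $(\A'',m)$ is free and $\pi$ is surjective. \owari
\medskip

Although no localization of $\A$ was used, the contribution of each flat
can be recovered from $K$.

\begin{rem}
For $X \in L(\A'')$, let $\p_X \subset R$ be the prime generated by the
$\alpha_Z$ with $Z \supset X$ and the $y_u$ with $u \in X$. If $X$ has
codimension $j$ in $H_0$, then
$\Poin(R/\p_X,x,y)=(1-x)^{-(n-j)}(1-y)^{-j}$. By the proof of Proposition
\ref{acyclic}, each prime in the support of $K$ contains some $\p_X$. In a
filtration of $K$ as in (F3), the strictly larger primes contribute
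nothing to $e_j(K)$. Hence
$$
b_j-\sigma_j=\sum_{X \in L(\A''),\ \codim_{H_0}X=j}\length K_{\p_X}.
$$
\end{rem}

\begin{thebibliography}{CDFV}

\bibitem[A]{A}
T. Abe, Characteristic polynomials, $\eta$-complexes and freeness of tame
arrangements. \textit{Michigan Math. J.} \textbf{62} (2013), 117--130.
arXiv:1109.1042.

\bibitem[A2]{A2}
T. Abe, Projective dimensions of hyperplane arrangements.
arXiv:2009.04101.

\bibitem[A3]{A3}
T. Abe, Tame arrangements. arXiv:2504.14902.

\bibitem[ATW]{ATW}
T. Abe, H. Terao and M. Wakefield, The characteristic polynomial of a
multiarrangement. \textit{Adv. Math.} \textbf{215} (2007), 825--838.

\bibitem[AY]{AY}
T. Abe and M. Yoshinaga, Free arrangements and coefficients of
characteristic polynomials. \textit{Math. Z.} \textbf{275} (2013),
911--919.

\bibitem[CDFV]{CDFV}
D. Cohen, G. Denham, M. Falk and A. Varchenko, Critical points and
resonance of hyperplane arrangements. \textit{Canad. J. Math.}
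\textbf{63} (2011), 1038--1057.

\bibitem[DGS]{DGS}
G. Denham, M. Garrousian and M. Schulze, A geometric deletion-restriction
formula. \textit{Adv. Math.} \textbf{230} (2012), 1979--1994.

\bibitem[E]{E}
D. Eisenbud, \textit{Commutative algebra with a view toward algebraic
geometry}. Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

\bibitem[MS]{MS}
E. Miller and B. Sturmfels, \textit{Combinatorial commutative algebra}.
Graduate Texts in Mathematics \textbf{227}, Springer, 2005.

\bibitem[OT1]{OT0}
P. Orlik and H. Terao, \textit{Arrangements of hyperplanes}. Grundlehren
der Mathematischen Wissenschaften \textbf{300}, Springer, 1992.

\bibitem[OT2]{OT}
P. Orlik and H. Terao, Arrangements and Milnor fibers.
\textit{Math. Ann.} \textbf{301} (1995), 211--235.

\bibitem[PS]{PS}
C. Peskine and L. Szpiro, Dimension projective finie et cohomologie
locale. \textit{Publ. Math. IH\'ES} \textbf{42} (1973), 47--119.

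\bibitem[Sc]{Sc}
M. Schulze, Freeness and multirestriction of hyperplane arrangements.
\textit{Compos. Math.} \textbf{148} (2012), 799--806.

\bibitem[ST]{ST}
L. Solomon and H. Terao, A formula for the characteristic polynomial of an
arrangement. \textit{Adv. Math.} \textbf{64} (1987), 305--325.

\bibitem[W]{W}
U. Walther, The Jacobian module, the Milnor fiber, and the $D$-module
generated by $f^s$. \textit{Invent. Math.} \textbf{207} (2017),
1239--1287.

\bibitem[Y]{Y}
M. Yoshinaga, On the freeness of $3$-arrangements.
\textit{Bull. London Math. Soc.} \textbf{37} (2005), 126--134.

\bibitem[Z]{Z}
G. M. Ziegler, Multiarrangements of hyperplanes and their freeness. In
\textit{Singularities (Iowa City, IA, 1986)}, Contemp. Math. \textbf{90},
Amer. Math. Soc., 1989, 345--359.

\end{thebibliography}

\end{document}
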